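\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\def\K{\mathbb{K}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calK{\mathcal{K}}
\def\calS{\mathcal{S}}
\def\calY{\mathcal{Y}}
\def\frF{\mathfrak{F}}
\def\frG{\mathfrak{G}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{Ex}[theo]{Example}
\theoremstyle{remark}
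\newtheorem{Rem}[theo]{Remark}

\title{Maximal spaces of matrices with bounded rank:\\ universality, and the boundary of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the classification of inclusion-maximal spaces of matrices with bounded rank is a universal problem.
Every incidence scheme of points and lines parametrizes the equivalence classes of an open family of maximal spaces of singular matrices.
The same holds for alternating matrices and, in characteristic not $2$, for symmetric matrices with bounded rank.
In the first two cases the Fano schemes satisfy Murphy's law.
With the same spaces we show that, for large $n$, the boundary of the orbit of the $n$ by $n$ determinant has at least $n^{n/61}$
irreducible components that are not orbit closures.
The best previous lower bound on the number of components was linear in $n$.
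This answers a question of B\"urgisser, Landsberg, Manivel and Weyman in the negative.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\K$ is an algebraically closed field. We write:
\begin{itemize}
\item $\Mat_n(\K)$ for the space of $n$ by $n$ matrices, on which $\GL_n\times\GL_n$ acts by equivalence;
\item $\Mata_n(\K)$ and $\Mats_n(\K)$ for the spaces of alternating and of symmetric matrices, on which $\GL_n$ acts by congruence.
\end{itemize}
The \textbf{upper-rank} of a linear subspace of one of these spaces is the greatest rank of its elements.
The subspace is \textbf{maximal} if every larger subspace of the same ambient space has a larger upper-rank.
To describe all spaces with bounded rank is to describe the maximal ones.

The largest ones are known. By Dieudonn\'e \cite{Dieudonne} and Flanders \cite{Flanders}, a subspace of $\Mat_n(\K)$ with upper-rank $r$
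has dimension at most $nr$. For $r<n$, put $s=\lfloor r/2\rfloor$ and
$$a_{n,r}=\binom{s}{2}+s(n-s),\qquad s_{n,r}=\binom{s+1}{2}+s(n-s)+(r-2s).$$
Extending work of Meshulam, Loewy and Radwan to all fields, de Seguins Pazzis \cite{dSP1} showed that the greatest dimension is
$\max\bigl(\binom{r+1}{2},a_{n,r}\bigr)$ for alternating matrices ($r$ even) and $\max\bigl(\binom{r+1}{2},s_{n,r}\bigr)$ for symmetric ones.
He also listed the extremal spaces.

The classification has been pursued in two directions: spaces whose dimension is close to these bounds \cite{AL,dSP2},
and spaces with small upper-rank, where it has reached $r=4$ \cite{Atkinson,EH,HL}.
Continuous parameters eventually appear. Eisenbud and Harris \cite{EH} obtained some from resolutions of curves,
and there are infinitely many classes of maximal singular spaces for each $n\geq5$ \cite{BDDHP}.
We are concerned with the question that remains: which parameter spaces occur, and how many families are there?

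The natural setting is the \textbf{Fano scheme} $\frF$ of $d$-dimensional spaces with upper-rank at most $r$ \cite{CI,Mokhtar}.
It is the closed subscheme of the Grassmannian over $\Z$ on which the minors of order $r+1$ vanish identically.
For alternating matrices one uses the Pfaffians of order $r+2$.

Singular spaces also govern the degenerations of the determinant. Let
$$\partial_n=\overline{\GL_{n^2}(\C)\cdot{\det}_n}\smallsetminus\GL_{n^2}(\C)\cdot{\det}_n$$
be the boundary of its orbit among the forms of degree $n$ in $n^2$ variables.
In connection with geometric complexity theory, B\"urgisser, Landsberg, Manivel and Weyman \cite[Question 7.2.1]{BLMW}
asked for the irreducible components of $\partial_n$, and whether they are orbit closures; see also \cite[Problem 5.3]{Landsberg}.
Landsberg, Manivel and Ressayre \cite{LMR} obtained a component from $\Mata_n(\C)$ for odd $n$,
and H\"uttenhain and Lairez \cite{HuLa} proved that $\partial_3$ has two components.
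Recently Sheshadri \cite{Sheshadri} constructed $\frac{5n}{6}+O(\log n)$ components.
To our knowledge this is the best lower bound so far, and all the known components are orbit closures.

\subsection{Main results}

\begin{Def}
Fix finite sets of labelled points and lines, and prescribe which points lie on which lines and which do not.
Require that each line carry at least three of the points, that any two lines share one of the points,
and that the lines joining the first four points in pairs be among the lines.
Consider the scheme over $\Z$ of realizations of these data by distinct points and distinct lines of $\mathbb{P}^2$,
the first four points being the standard projective frame.
By an \textbf{incidence scheme} we mean an open subscheme of such a scheme.
\end{Def}

\begin{theo}[Mn\"ev--Sturmfels; Lee and Vakil {\cite[Sections 1 and 2]{LV}}]\label{Mnev}
For every scheme $Y$ of finite type over $\Z$ and every $y\in Y$, there is a smooth morphism from an incidence scheme to $Y$
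whose image contains $y$.
\end{theo}

Our first result finds every incidence scheme in the classification of maximal spaces, at dimensions within $O(n)$ of
$nr$, $a_{n,r}$ and $s_{n,r}$. We denote by $\frG$ the group acting by equivalence or by congruence.

\begin{theo}[Universality theorem]\label{universality}
For every incidence scheme $X$ there is a constant $c_X$ with the following property. Consider one of these situations:
\begin{enumerate}[(a)]
\item square matrices, with $n\geq c_X$, $r=n-1$ and $d_0=nr$;
\item alternating matrices, with $r$ even, $c_X\leq r\leq n-c_X$ and $d_0=a_{n,r}$;
\item symmetric matrices over $\Z[\frac12]$, with $r$ odd, $c_X\leq r\leq n-c_X$ and $d_0=s_{n,r}$.
\end{enumerate}
Then there are an integer $d\geq d_0-c_Xn$ and an algebraic family $(\calS_\xi)_{\xi\in X}$ of $d$-dimensional spaces such that, for every $\K$:
\begin{enumerate}[(i)]
\item each $\calS_\xi$ with $\xi\in X(\K)$ is maximal, with upper-rank $r$;
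\item distinct points of $X(\K)$ give spaces in distinct $\frG$-orbits;
\item the union of the orbits of the $\calS_\xi$ is open in the Fano scheme $\frF$;
\item in cases (a) and (b), the morphism $\frG\times X\to\frF$, $(g,\xi)\mapsto g\cdot\calS_\xi$, is smooth.
\end{enumerate}
\end{theo}

The matrices of the family act between vector bundles on $X$. Thus the morphism in (iv) is defined locally on $X$, after a choice of bases.
Statement (iii) says that the family is complete: every nearby space with the same dimension and upper-rank is again of this form.

\begin{cor}
Every singularity of finite type over $\Z$ occurs, up to smooth morphisms, at a maximal space on a Fano scheme of singular matrices,
and on a Fano scheme of alternating matrices. That is, these schemes satisfy Murphy's law in the sense of Vakil \cite{Vakil}.

In each of the three classes and in each prime characteristic $\ell$ (odd for symmetric matrices),
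some maximal space does not lift to characteristic zero with the same upper-rank.
\end{cor}

Indeed, the first part follows from (iv) and Theorem \ref{Mnev}, and the second from (iii) with $Y=\Spec\mathbb{F}_\ell$.
The other two results concern the number of families and the determinant.

\begin{theo}[Counting theorem]\label{counting}
For all sufficiently large $n$:
\begin{enumerate}[(a)]
\item some Fano scheme of singular $n$ by $n$ matrices has, over every $\K$, at least $n^{n/61}$ irreducible components whose general member is maximal;
\item $\partial_n$ has at least $n^{n/61}$ irreducible components that are not orbit closures.
\end{enumerate}
\end{theo}

\begin{theo}[Universality of the boundary]\label{boundary}
For every incidence scheme $X$ there are an integer $n$ and an injection $B\mapsto D(B)$
from the generically reduced irreducible components of $X_\C$ to the irreducible components of $\partial_n$.
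It commutes with the automorphisms of $\C$.
Each $D(B)$ is the closure of an algebraic family of pairwise distinct orbits indexed by the points of $B$.
\end{theo}

For example, let $L\subset\C$ be a number field, and apply Theorem \ref{Mnev} to the generic point of $\Spec\mathcal{O}_L$.
Then $X_\C$ is smooth, and each of its components lies over one embedding of $L$.
Hence some $\partial_n$ has a component whose field of definition contains $L$.

\begin{Rem}
In the symmetric case we treat only odd upper-ranks, and we make no claim about the scheme structure,
which is known to be non-reduced in other examples \cite{Mokhtar}.
Our spaces have large upper-rank, so they say nothing about the first open case $r=5$.
\end{Rem}

\subsection{Main strategy}

Given subspaces $F_a$ of a vector space $F$, consider the complex
$$F\longrightarrow\bigoplus_aF/F_a\overset{M(x)}{\longrightarrow}\bigoplus_{a<b}F/(F_a+F_b),$$
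whose maps are $f\mapsto(x_af)_a$ and $(v_a)_a\mapsto(x_av_b-x_bv_a)_{a<b}$.
When $\dim F=1$ and all the $F_a$ vanish, $M(x)$ is the classical map $v\mapsto x\wedge v$ of \cite{Atkinson,EH}.
The key point is that, for suitable arrangements, the only way to deform $M$ without raising its rank is to move the arrangement.
We then show that this property survives when $M$ is placed in a larger square, alternating or symmetric matrix whose other entries are free or zero.

Plane configurations give universality. Sparse configurations in high dimension, built from graphs,
give matrices whose size is linear in the size of the graph. This yields the count.

Three ingredients come from earlier work. Mn\"ev's theorem was applied to other moduli problems in \cite{Vakil,Payne}.
The first-order test for maximality is Draisma's \cite{Draisma}.
Boundary points are obtained as leading coefficients of the determinant along a singular space, as in \cite{LMR,HuLa}.
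Their stabilizers are compared with tangent spaces of Fano schemes, as in Sheshadri's criterion \cite[Section 12]{Sheshadri}
for a single orbit closure to be a component. We give direct proofs of what we need.

\subsection{Structure of the article}

Section \ref{tools} collects the tools, and Section \ref{core} studies the matrix $M$.
Theorem \ref{universality} is proved for square matrices in Section \ref{square}, for alternating ones in Section \ref{alt},
and for symmetric ones in Section \ref{sym}.
Section \ref{det} treats the determinant and relies only on Sections \ref{tools} and \ref{core}.

\section{Main technical tools}\label{tools}

\subsection{Regular linear matrices}

A \textbf{linear matrix} is an injective linear map $M:E\to\Hom(V,W)$, all spaces being finite-dimensional.
We let $\rho$ be the upper-rank of $M(E)$, and $\Omega\subset E$ the open set on which it is attained.
For $x\in\Omega$ we set
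$$\calK_x=\Ker M(x),\qquad\calC_x=W/\im M(x),\qquad h=\dim\calC_x,$$
and we regard $\calC_x^*$ as a subspace of $W^*$. These spaces form vector bundles on $\Omega$. We put $R=\K[E]$.

\begin{Def}
We call $M$ \textbf{regular} if $h>0$ and there are a space $F$ of dimension $k\geq3$ and a linear map $\kappa:E\to\Hom(F,V)$ such that
$$0\longrightarrow F\overset{\kappa(x)}{\longrightarrow}V\overset{M(x)}{\longrightarrow}W$$
is exact outside a closed subset of codimension at least $6$.

We call $M$ \textbf{critical} if every $N\in\Hom(V,W)$ that induces the zero map $\calK_x\to\calC_x$ for all $x\in\Omega$ belongs to $M(E)$.
\end{Def}

If $M$ is regular, the sequence is exact on all of $\Omega$, since the determinant of $\kappa:F\to\calK$ cannot vanish in codimension one.

Recall that if $\rk(B+tN)\leq\rk B$ for all $t\in\K$, then $N(\Ker B)\subset\im B$.
In particular, $M(E)$ is maximal whenever $M$ is critical.

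\begin{lemme}\label{sections}
Let $M$ be regular.
\begin{enumerate}[(a)]
\item The sequence $0\to R\otimes F\to R\otimes V\to R\otimes W\to H^0(\Omega,\calC)\to0$ is exact.
In particular, no non-zero vector lies in all the $\calK_x$ or in all the $\im M(x)$, and the $\calC_x^*$ span $W^*$.
\item If $\Theta\in\Hom(W^*,V)$ maps $\calC_x^*$ into $\calK_x$ for all $x\in\Omega$, then $\Theta=0$.
\item Assume that $\K$ has characteristic not $2$. Let $Y(x)$ be a symmetric form on $W^*$, homogeneous of degree $j$ in $x$,
that vanishes on $\calC_x^*\times\calC_x^*$ for all $x\in\Omega$.
Then $Y=M\Theta+(M\Theta)^T$ for some polynomial map $\Theta:E\to\Hom(W^*,V)$ of degree $j-1$. In particular $Y=0$ if $j=0$.
\end{enumerate}
\end{lemme}

\begin{proof}
The complement of $\Omega$ has codimension at least $6$. Hence $H^0(\Omega,\mathcal{O})=R$ and $H^i(\Omega,\mathcal{O})=0$ for $1\leq i\leq4$.
It follows that a resolution of length at most $4$ of a bundle on $\Omega$ by trivial bundles stays exact on global sections.
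For the resolution $F\to V\to W$ of $\calC$, this is (a).

The tensor product of this resolution with $F\to V$ resolves $(V/\calK)\otimes\calC$.
In (b), the tensor $\Theta\in V\otimes W$ gives the zero section of that bundle.
So it lies in the image of a matrix of linear forms, and it vanishes because it is constant.

In (c), the tensor square of the resolution of $\calC$ gives $Y=M\Theta_1+(M\Theta_2)^T$. We take $\Theta=(\Theta_1+\Theta_2)/2$.
\end{proof}

\subsection{A divisibility lemma}

\begin{lemme}\label{divisibility}
Let $U\subset V$ be vector spaces with $U\neq0$, and let $\beta$ be a linear map defined on $U$.
\begin{enumerate}[(a)]
\item If $\beta(v)\in\K v$ for all $v$, then $\beta$ is scalar.
\item If $\dim U\geq3$ and $\beta(v)\in v\wedge V\subset\Lambda^2V$ for all $v$, then $\beta(v)=v\wedge\pi$ for a unique $\pi\in V$.
\item If $\dim U\geq2$, the characteristic is not $2$, and $\beta(v)\in v\cdot U\subset S^2U$ for all $v$, then $\beta(v)=v\cdot\pi$ for a unique $\pi\in U$.
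\end{enumerate}
\end{lemme}

\begin{proof}
Statement (a) is classical. In (b), $\beta$ is a linear cocycle of the Koszul complex $\K[U]\otimes\Lambda^\bullet V$,
which is exact in exterior degrees less than $\dim U$.
In (c), write $\beta(v)=v\cdot\pi_v$. If $v$ and $v'$ are independent, then $v\pm v'$ divides $v\cdot(\pi_v-\pi_{v'})$ for both signs.
Hence $\pi_v=\pi_{v'}$.
\end{proof}

\subsection{Infinitesimal lifts}

A \textbf{small extension} is a surjection $A'\to A$ of Artinian local rings with residue field $\K$,
whose kernel is generated by an element $\eps\neq0$ killed by the maximal ideal.
A morphism of schemes of finite type over $\Z$ is smooth if it has the lifting property for all small extensions, for all $\K$.

A linear matrix over a ring has \textbf{rank at most $\rho$} if its minors of order $\rho+1$ vanish as polynomials.
Let $M'$ be a linear matrix over $A'$ that reduces to $M$ over $\K$ and has rank at most $\rho$ modulo $\eps$.
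For each $x\in\Omega$ we fix a lift to $A'$, still written $x$.
Row and column operations turn $M'(x)$ into $I_\rho\oplus\eps o_x$ for some linear map
$$o_x:\calK_x\to\calC_x,$$
which we call the \textbf{obstruction}. Adding $\eps N$ to $M'(x)$ adds to $o_x$ the map induced by $N$.
The minors of order $\rho+1$ of $M'$ are $\eps$ times polynomials over $\K$.
So $M'$ has rank at most $\rho$ if and only if all the $o_x$ vanish.

We will also use the following fact. A matrix over a local ring whose minors of order $r+1$ vanish, and whose residual rank is $r$,
is equivalent to $I_r\oplus0$. Hence every vector in the kernel of one of its reductions lifts to its kernel.

\subsection{Configurations of points and lines}

Let $G=\K^k$ with $k\geq3$. Fix finitely many distinct subspaces of dimension $1$ or $2$, called \emph{points} and \emph{lines}.
For subspaces $H,H'$ of $G$, call a linear map $\delta:H'\to G/H$ \textbf{point-preserving} if $\delta(P)\subset(P+H)/H$ for every point $P\subset H'$.

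\begin{Def}
The points and lines form a \textbf{configuration} if:
\begin{itemize}
\item[(C1)] each line contains at least three points;
\item[(C2)] the intersection of two distinct lines is zero or a point;
\item[(C3)] when $H$ is zero, a point or a line, every point-preserving map $G\to G/H$ is a multiple of the projection.
\end{itemize}
\end{Def}

\begin{lemme}\label{stiff}
In a configuration, let each of $H,H'$ be zero, a point, a line or $G$.
Then every point-preserving map $\delta:H'\to G/H$ is a multiple of the natural map.
\end{lemme}

\begin{proof}
Only the case where $H'$ is a line not contained in $H$ needs an argument. By (C1), $\delta$ takes values in $(H'+H)/H$.
If $H\cap H'=0$, then $\delta$ is an endomorphism of a plane with three eigenlines, so it is scalar.
Otherwise $H\cap H'$ is a point, and $\delta$ kills it. Then $\delta$ factors through a map between spaces of dimension $1$.
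\end{proof}

\begin{Def}
A \textbf{complete family} is a scheme $X$ of finite type over $\Z$ with finitely many labelled subbundles of $\mathcal{O}_X^k$, such that:
\begin{itemize}
\item[(F1)] the quotient by the sum of any two of them is locally free of constant rank, and each $\xi\in X(\K)$ gives a configuration;
\item[(F2)] distinct points of $X(\K)$ give non-isomorphic labelled configurations;
\item[(F3)] for every small extension $A'\to A$ and every $\xi\in X(A)$, any lift to $A'$ of the points and lines of $\xi$
that keeps the incidences comes from a lift $\xi'\in X(A')$, up to an element of $\GL_k(A')$ congruent to $1$ modulo $\eps$.
\end{itemize}
\end{Def}

\begin{Ex}
An incidence scheme is a complete family with $k=3$. Conditions (F2) and (F3) hold because a projective frame can be normalized in a unique way.
Let us check (C3). For $H=0$ it follows from the presence of a frame.
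If $H$ is a line, then $\delta$ kills $H$ and $\dim G/H=1$.
If $H$ is a point, then $\delta$ kills $H$. Some line misses $H$, and its points give three eigenlines in $G/H$.
\end{Ex}

\begin{Ex}\label{graphs}
Let $\Gamma$ be a $3$-connected graph with vertices $1,\dots,k$ and $\epsilon(\Gamma)$ edges, and let $(g_1,\dots,g_k)$ be the standard basis of $G$.
Take the points $\K g_i$. For each edge $ij$ with $i<j$, take the line $\K g_i+\K g_j$ and the point $\K(g_i-\lambda_{ij}g_j)$.
The $\lambda_{ij}$ are units, equal to $1$ on a fixed spanning tree.
They range over a torus $X_\Gamma$ of dimension $\epsilon(\Gamma)-k+1>0$.

This is a complete family. Conditions (F2) and (F3) hold because the vertex points give a basis, which the tree normalizes up to a common scalar.
For (C3), write $\delta(g_i)=t_ig_i$ modulo $H$.
If $H$ is spanned by at most two basis vectors, then $t_i=t_j$ for every edge that avoids the corresponding vertices.
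These edges connect the remaining vertices.
If $H$ is the point of an edge, then $t_i=t_j$ for every edge.

The unlabelled configuration determines $\Gamma$: the edges are its lines, and the vertices are its points that lie on several lines.
\end{Ex}

There are $k^{(4+o(1))k}$ labelled $8$-regular graphs on $k$ vertices \cite{BC}, and almost all of them are $3$-connected \cite{Wormald}.
After division by $k!$, we find that
\begin{equation}\label{manygraphs}
\text{there are at least $k^{(3-o(1))k}$ non-isomorphic $3$-connected $8$-regular graphs on $k$ vertices.}
\end{equation}

\section{The space attached to a configuration}\label{core}

\subsection{The construction}

Fix a complete family $X$. Give each point an integer weight at least $2$, and each line an integer weight at least $1$.
Let $(G_a)_{a\in I}$ be an ordered list in which each point and each line is repeated according to its weight, and in which $G$ appears six times.
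Let $I_0$ be the set of these six indices, and put $m=|I|$.

Let $F=G^*$, and let $F_a\subset F$ be the annihilator of $G_a$. Thus $F_a=0$ for $a\in I_0$.
Fix an integer $e\geq0$, which will be a number of zero rows, and set
$$V_a=F/F_a,\quad W_{ab}=F/(F_a+F_b),\quad V=\bigoplus_aV_a,\quad W^0=\bigoplus_{a<b}W_{ab},\quad W=W^0\oplus\K^e.$$
The map $F_a\to F/F_b$ is the transpose of $G_b\to G/G_a$, so it has constant rank by (F1).
Hence all these spaces, and the $F_a\cap F_b$, form vector bundles on $X$.

Let $E=\K^I$, with basis $(e_a)$. We define
$$\kappa(x)f=(x_af)_a\in V,\qquad M(x)v=(x_av_b-x_bv_a)_{a<b}\in W^0\subset W.$$
We write $M=M_\xi$ when the point $\xi$ of $X$ matters, and we put $M_a=M(e_a)$ and $\kappa_a=\kappa(e_a)$.

Clearly $M(x)\kappa(x)=0$. Conversely, let $M'(x):V\to W'$ be linear in $x$, with $M'(x)\kappa(x)=0$. This means that
$$M'_a\kappa_a=0\quad\text{and}\quad M'_a\kappa_b=-M'_b\kappa_a\quad\text{for all }a,b.$$
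The last map kills $F_a+F_b$, so it is defined on $W_{ab}$. We obtain the following property, over any base ring:
\begin{equation}\label{factor}
M'\kappa=0\quad\Longrightarrow\quad M'=\theta M\text{ for a unique linear map }\theta:W^0\to W'.
\end{equation}

\begin{prop}\label{basic}
Let $\xi\in X(\K)$.
\begin{enumerate}[(a)]
\item $M$ is a regular linear matrix with $\rho=\dim V-k$. Moreover $h>m$ and $\dim W>\dim V$.
\item $M$ is critical.
\item The equivalence class of $M(E)$ determines the weighted, unlabelled configuration up to isomorphism.
Hence it determines $\xi$ up to finitely many choices, and uniquely if the weights are pairwise distinct.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $i\in I_0$ and $a\neq i$, the block $V_i\to W_{ia}$ of $M(x)$ is $\pm x_a$ times a non-zero map. So $M$ is injective.
If $x_i\neq0$ and $M(x)v=0$, the components indexed by $\{i,a\}$ give $v=\kappa(x)(v_i/x_i)$, and $\kappa(x)$ is injective.
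So the sequence is exact outside a subspace of codimension $6$.
This computation is valid over $X$ once $x_i$ is inverted, and it shows that the family has rank at most $\rho$.

The pairs that meet $I_0$ give $\dim W\geq15k+6(\dim V-6k)$. Also $\dim V\geq6k+m-6$.
Hence $\dim W>\dim V$ and $h\geq5m+10k-30>m$.

(b) Let $N$ map each $\calK_x$ into $\im M(x)$. By Lemma \ref{sections}(a), $N\kappa(x)=-M(x)\delta$ for some $\delta:F\to V$.
Let $\delta_b:F\to V_b$ be its components.
Taking $x=e_c$ shows that $\delta_b(F_c)\subset(F_b+F_c)/F_b$ for $c\neq b$.
In other words, the transpose $G_b\to G$ maps $G_b\cap G_c$ into $G_c$.

Every point is listed twice, so it equals $G_c$ for some $c\neq b$. Thus the transpose is point-preserving.
Lemma \ref{stiff} gives $\delta=\kappa(t)$ for some $t\in E$.
Then $N\kappa(x)=M(t)\kappa(x)$ for all $x$, so $N=M(t)$.

(c) By Lemma \ref{sections}(a), $F$ is the space of kernel vectors of $M$ that are linear in $x$.
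So the class of $M(E)$ determines, up to $\GL(E)\times\GL(F)$, the subspace
$$Q=\Ker(\kappa:E\otimes F\to V)=\bigoplus_ae_a\otimes F_a.$$
With $F$ fixed, an inclusion $Q\subset E\otimes F$ is a representation of the quiver with two vertices and $k$ parallel arrows.
The displayed sum splits it into indecomposables, and the isomorphism class of the $a$-th summand is given by the subspace $F_a$.
By the Krull--Schmidt theorem, the multiset of the $F_a$ is determined up to $\GL(F)$. The last assertion follows from (F2).
\end{proof}

\subsection{Its deformations}

\begin{prop}\label{lifting}
Let $A'\to A$ be a small extension, and let $\xi\in X(A)$. Let $M'$ be a lift of $M_\xi$ to $A'$ with rank at most $\rho$.
Then, after changes of bases in $E$, $V$ and $W$ that are trivial modulo $\eps$, we have $M'=M_{\xi'}$ for some lift $\xi'\in X(A')$ of $\xi$.
\end{prop}

\begin{proof}
Unprimed symbols denote objects over $\K$. Lift each $F_a$ from $A$ to a direct summand $F'_a$ of $F'=(A')^k$, ignoring the incidences.
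Identify the source $V'$ of $M'$ with $\bigoplus_aF'/F'_a$, and let $\kappa^0$ be the corresponding map.

Then $M'\kappa^0=\eps w$, where $w(x):F\to W$ is quadratic in $x$.
For $x\in\Omega$, each vector $\kappa^0(x)f$ is congruent modulo $\eps$ to a vector of $\Ker M'(x)$.
Hence $w(x)$ takes values in $\im M(x)$. By Lemma \ref{sections}(a), $w=-M\kappa^1$ with $\kappa^1$ linear in $x$.
The map $\kappa'=\kappa^0+\eps\kappa^1$ therefore satisfies
\begin{equation}\label{relations}
M'_a\kappa'_a=0,\qquad M'_a\kappa'_c+M'_c\kappa'_a=0.
\end{equation}
For $b\neq a$, let $\delta_{ba}:F_a\to V_b$ be the $b$-th component of the restriction of $\kappa^1_a$ to $F_a$.

\begin{claim}
Each $\delta_{ba}$ is the natural map multiplied by a scalar $t_{ba}$.
\end{claim}

Let $c\neq b$ and $f\in F_a\cap F_c$. Lift $f$ to the corresponding intersection over $A$, and then to some $f'\in F'$. Then
$$\kappa'_af'=\eps(\eta+\kappa^1_af)\text{ with }\eta\in V_a,\qquad\kappa'_cf'\in\eps V'.$$
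Apply \eqref{relations} to $f'$, using the first relation if $c=a$ and the second otherwise, and take the component indexed by $\{b,c\}$.
The vector $\eta$ does not contribute, and neither does $M_a$ when $c\neq a$. We find
$$\delta_{ba}(F_a\cap F_c)\subset(F_b+F_c)/F_b.$$
So the transpose $G_b\to G/G_a$ maps $G_b\cap G_c$ into $(G_a+G_c)/G_a$ for every $c\neq b$.
It is therefore point-preserving, and the claim follows from Lemma \ref{stiff}.

\medskip
Replace each basis vector $e_a$ by $e_a-\eps\sum_{b\neq a}t_{ba}e_b$. Now all the $\delta_{ba}$ vanish.
Let $F''_a$ be the kernel of the $a$-th component of $\kappa'_a$.
It is a direct summand congruent to $F'_a$ modulo $\eps$, and $\kappa'_a$ kills it.
The maps $\kappa'_a$ thus give an isomorphism $\bigoplus_aF'/F''_a\to V'$, through which $\kappa'$ takes the standard form.

Suppose that $a\neq c$ and $F_c\subset F_a$, and let $f\in F''_c$.
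Then $\kappa'_cf=0$ and $\kappa'_af=\eps\eta$ with $\eta\in V_a$. By \eqref{relations}, $M_c\eta=0$.
Since $W_{ac}=V_a$, this forces $\eta=0$. Hence $F''_c\subset F''_a$.

So the lifts of repeated subspaces agree, and all the incidences are kept.
By (F3) we may assume that the $F''_a$ come from a lift $\xi'$ of $\xi$.
By \eqref{factor}, $M'=\theta M_{\xi'}$, and $\theta$ reduces modulo $\eps$ to the inclusion of $W^0$ in $W$.
It therefore extends to a change of basis of $W$ that is trivial modulo $\eps$.
\end{proof}

\section{Maximal spaces of singular matrices}\label{square}

\subsection{Adding free rows and columns}

Let $M=M_\xi$. For $0\leq p<k$ and $0\leq q<h$, consider
$$M^{p,q}(x,Y,Z,T)=\begin{bmatrix}M(x)&Z\\Y&T\end{bmatrix}:V\oplus\K^q\longrightarrow W\oplus\K^p,$$
in which the entries of $Y$, $Z$ and $T$ are new variables.

\begin{prop}\label{border}
The linear matrix $M^{p,q}$ is critical, with upper-rank $\rho+p+q$. The equivalence class of its range determines that of $M(E)$.
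Proposition \ref{lifting} holds for $M^{p,q}$, with $\rho+p+q$ in place of $\rho$.
If $q\leq h-5$, then $M^{0,q}$ is regular.
\end{prop}

\begin{proof}
The rank is at most $\rho+p+q$. Equality holds when $x\in\Omega$, the map $Y:\calK_x\to\K^p$ is onto, and $Z:\K^q\to\calC_x$ is injective.
At such a point the kernel is $\{v\in\calK_x:Yv=0\}$ and the left kernel is $\{u\in\calC_x^*:uZ=0\}$.

Fix $x\in\Omega$, $v\in\calK_x$ and $u\in\calC_x^*$. Since $p<k$ and $q<h$, these points are dense among the $(Y,Z,T)$ with $Yv=0$ and $uZ=0$.
So criticality passes from $M$ to $M^{p,q}$.
Moreover, the kernels of the matrices of greatest rank span $V$, and their left kernels span $W^*$.
Restriction to these subspaces recovers $M(E)$.
The last assertion holds because the non-injective maps $\K^q\to\calC_x$ form a subset of codimension $h-q+1$.

Now consider a lift along a small extension. After a change of variables, it is obtained by replacing the upper-left block with
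$M'(x)+\eps N(Y,Z,T)$, where $N$ is linear.
At a point as above, lift $v$ to a kernel vector. Its last $q$ coordinates are multiples of $\eps$, because $Z$ is injective modulo $\im M(x)$.
Applying a lift of $u$ to the upper block of equations gives
\begin{equation}\label{bordereq}
u\,o_xv+uN(Y,Z,T)v=0\qquad\text{if }Yv=0\text{ and }uZ=0.
\end{equation}
By density, no further condition on $(Y,Z,T)$ is needed.
Taking $Y=Z=T=0$ shows that $M'$ has rank at most $\rho$. It remains to remove $N$.

\emph{A free row.} Let $N(y)$, for $y\in V^*$, be the contribution of one row of $Y$.
By \eqref{bordereq} and Lemma \ref{divisibility}(a), there is a unique $w(x)\in\calC_x$ such that $N(y)v=y(v)w(x)$ in $\calC_x$, for all $y$ and all $v\in\calK_x$.
This is a section of $\calC$ of degree $0$. By Lemma \ref{sections}(a) it comes from a constant vector $w\in W$.
A row operation replaces $N(y)$ with $N(y)-w\otimes y$.

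\emph{A free column.} Let $N(z)$, for $z\in W$, be the contribution of one column of $Z$.
In the same way, $N(z)\kappa(x)f=\varphi(x,f)z$ in $\calC_x$ for some scalar $\varphi(x,f)$.
The function $\varphi$ is linear in $f$, and it is regular on $\Omega$ and of degree $1$ in $x$. Hence it is bilinear.
By Lemma \ref{sections}(a),
$$N(z)\kappa(x)f-\varphi(x,f)z\in\im M(x)\quad\text{for every }x\in E.$$
For $x=e_a$ and $f\in F_a$, this gives $\varphi(e_a,f)W\subset\im M_a\neq W$. So $\varphi(e_a,f)=0$.
Therefore $\varphi(x,f)=y_0(\kappa(x)f)$ for some $y_0\in V^*$. A column operation replaces $N(z)$ with $N(z)-z\otimes y_0$.

These operations change the free blocks by multiples of $\eps$, which a change of variables undoes.
Afterwards, every $N(Y,Z,T)$ induces the zero map $\calK_x\to\calC_x$; for the contribution of $T$ this is \eqref{bordereq}.
As $M$ is critical, $N=M\circ\tau$ for some linear map $\tau$. The substitution $x\mapsto x-\eps\tau(Y,Z,T)$ removes $N$.
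We conclude by applying Proposition \ref{lifting} to $M'$.
\end{proof}

\subsection{Proofs of Theorems \ref{universality}(a) and \ref{counting}(a)}

Take $p=k-1$ and $q=h-1$. Then $M^{p,q}$ is square of size $n=\dim W^0+e+k-1$, and its upper-rank is $n-1$.
Its range has codimension at most $n\dim V$. By varying $e$ we obtain every large $n$.
For an incidence scheme, choose pairwise distinct weights.
Propositions \ref{basic} and \ref{border} then give (i), (ii) and (iv). Statement (iii) follows because smooth morphisms are open.

For the family $X_\Gamma$, give weight $2$ to the points and weight $1$ to the lines.
We compute $\dim W^0=\sum_{a<b}\dim(G_a\cap G_b)$. Write $\epsilon=\epsilon(\Gamma)$.
\begin{itemize}
\item The pairs within $I_0$ contribute $15k$.
\item The other pairs that meet $I_0$ contribute $12k+24\epsilon$.
\item The pairs of equal points contribute $k+\epsilon$, and the point-line pairs contribute $6\epsilon$.
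\item Each pair of adjacent edges contributes $1$.
\end{itemize}
Thus
\begin{equation}\label{size}
\dim W^0=28k+31\epsilon+\sum_{i=1}^k\binom{\deg i}{2}.
\end{equation}
For an $8$-regular graph this equals $180k$. Given $n$, we may therefore take $k=\lfloor n/181\rfloor$.
The graphs in \eqref{manygraphs} give pairwise disjoint non-empty open subsets of a single Fano scheme, all made of maximal spaces.
Their number is at least $n^{(3/181-o(1))n}$, and $3/181>1/61$. \qed

\section{Maximal spaces of alternating matrices}\label{alt}

\subsection{The construction}\label{forms}

In this section and the next, $M:E\to\Hom(V,W)$ is any regular and critical linear matrix. On $W^*\oplus V$, consider the forms
$$B(x,Z)=\begin{bmatrix}0&M(x)\\ \pm M(x)^T&Z\end{bmatrix}.$$
With the minus sign, $Z$ ranges over the alternating forms on $V$, and we call the resulting space $\calS^-(M)$.
With the plus sign, $Z$ ranges over the symmetric forms, and we obtain $\calS^+(M)$.
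In the latter case we assume that the characteristic is not $2$.

For $x\in\Omega$, the radical of $B(x,Z)$ is
\begin{equation}\label{radical}
\{(u,v):v\in\calK_x,\ Z(v,\cdot)=-uM(x)\}.
\end{equation}
Hence the rank of $B(x,Z)$ is $2\rho+\rk Z|_{\calK_x}$.
So $\calS^+(M)$ has upper-rank $2\rho+k$. If $k$ is odd, then $\calS^-(M)$ has upper-rank $2\rho+k-1$.

\begin{lemme}\label{recover}
The congruence class of $\calS^\pm(M)$ determines the equivalence class of $M(E)$.
\end{lemme}

\begin{proof}
It suffices to show that $W^*$ is the only subspace of its dimension on which all the forms vanish.
Let $U$ be another one. The forms $B(0,Z)$ show that its projection to $V$ is a line $\K v$.
Then $U\cap W^*$ is a hyperplane of $W^*$ that kills $M(x)v$ for all $x$.
So $M(x)v=\ell(x)w$ for some linear form $\ell$ and some $w\in W$.
Either $v$ lies in all the kernels, or $w\neq0$ lies in $\im M(x)$ for general $x$. Both contradict Lemma \ref{sections}(a).
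\end{proof}

To prove Theorem \ref{universality} we take $\calS_\xi=\calS^\pm(M_\xi^{0,q})$, with pairwise distinct weights and $k=3$.
These spaces give a morphism from $X$ to $\frF$, locally on $X$: once a variable $x_i$ with $i\in I_0$ is inverted,
$M_\xi^{0,q}$ kills a free summand of rank $3$, and the required minors or Pfaffians vanish.

In terms of the invariants of $M_\xi$,
$$\lfloor r/2\rfloor=q+\rho+1,\qquad n=\dim W^0+e+\dim V+q.$$
If $r$ and $n-r$ are large, these equations determine $q\geq0$ and $e\geq0$ with $q\leq h-5$.
Then $M_\xi^{0,q}$ is regular and critical.
The space $\calS_\xi$ has $q$ entirely free rows and columns, so its dimension is at least $d_0-(\rho+2)n$.
Statement (ii) follows from Lemma \ref{recover} and Propositions \ref{border} and \ref{basic}.

\subsection{Maximality and deformations}

Together with Proposition \ref{border}, the next result completes the proof of Theorem \ref{universality}(b).

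\begin{prop}
Assume that $k$ is odd. Then $\calS^-(M)$ is maximal.
Let $A'\to A$ be a small extension, and let $M_A$ be a lift of $M$ to $A$ with rank at most $\rho$.
Every point of $\frF(A')$ that lifts $\calS^-(M_A)$ equals $\calS^-(M')$ for some lift $M'$ of $M_A$ with rank at most $\rho$,
up to a congruence that is trivial modulo $\eps$.
\end{prop}

\begin{proof}
Fix $x\in\Omega$, $u\in\calC_x^*$ and $0\neq v\in\calK_x$. Consider the linear space
$$\mathcal{L}=\{(Z,u_1):u_1\in W^*,\ Z(v,\cdot)=-u_1M(x)\}.$$
It maps onto $W^*$, since $u_1M(x)$ kills $v$.
As $k$ is odd, $B(x,Z)$ has the greatest rank at a general point of $\mathcal{L}$.
By \eqref{radical}, its radical contains $(u,0)$ and $(u_1,v)$.

Suppose that a form with upper blocks $Y$ and $N$ can be added to the space without raising the upper-rank.
It vanishes on this radical, so $Y(u,u_1)+uNv=0$ for all $u_1$.
Hence $N\in M(E)$ by criticality, and $Y=0$ because the $\calC_x^*$ span $W^*$. This proves maximality.

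Now consider a lift. After a change of variables its lower-right block is $Z$, and its upper blocks are
$$\eps\bigl(Y_0(x)+Y_1(Z)\bigr)\qquad\text{and}\qquad M'(x)+\eps N(Z).$$
At a general point of $\mathcal{L}$, lift $(u_1,v)$ to the radical and pair it with a lift of $(u,0)$. We get
\begin{equation}\label{alteq}
u\,o_xv+\bigl(uN(Z)v+Y_0(x)(u,u_1)\bigr)+Y_1(Z)(u,u_1)=0.
\end{equation}
This holds on all of $\mathcal{L}$. The three terms have degrees $0$, $1$ and $2$ on $\mathcal{L}$, so each of them vanishes.

\emph{Degree $0$.} All the obstructions vanish, so $M'$ has rank at most $\rho$.

\emph{Degree $2$.} We may add to $Z$ any form $Z_0$ with $Z_0(v,\cdot)=0$ without changing $u_1$.
Hence $Y_1(Z_0)(u,\cdot)=0$ for such $Z_0$.
As $v$ runs through three independent vectors of $\calK_x$, these forms $Z_0$ span all the alternating forms on $V$.
As $x$ and $u$ vary, we get $Y_1=0$.

\emph{Degree $1$.} Regard $Z\mapsto uN(Z)v$ as an element $\beta(v)$ of $\Lambda^2V$.
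Taking $u_1=0$ shows that $\beta(v)\in v\wedge V$.
By Lemma \ref{divisibility}(b), there is a unique $\pi_x(u)\in V$ such that
$$uN(Z)v=Z(\pi_x(u),v)\quad\text{for all $Z$ and all }v\in\calK_x.$$
By uniqueness, $\pi$ is a regular section of $V\otimes\calC$ of degree $0$.
By Lemma \ref{sections}(a) it comes from a constant map $\Theta:W^*\to V$.
After the congruence $(u,v)\mapsto(u,v-\eps\Theta u)$, which keeps $Y_1=0$, each $N(Z)$ induces the zero map $\calK_x\to\calC_x$.
By criticality, a substitution $x\mapsto x-\eps\tau(Z)$ removes $N$.

Now \eqref{alteq} says that $Y_0(x)(u,\cdot)=0$ for all $u\in\calC_x^*$.
Regard $Y_0(x)$ as a map $W^*\to W$. Since it is alternating, it takes values in $\im M(x)$ and it kills $\calC_x^*$.
By Lemma \ref{sections}(a), $Y_0(x)=M(x)\Theta'$ with $\Theta'$ constant. By Lemma \ref{sections}(b), $\Theta'=0$.
\end{proof}

\section{Maximal spaces of symmetric matrices}\label{sym}

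The general radical in $\calS^+(M)$ is $\calC_x^*$, so the first-order conditions do not involve the block $M$.
We need conditions of the second order, and we work along arcs.

\begin{prop}\label{symprop}
The space $\calS^+(M)$ is maximal. Let $A$ be a complete discrete valuation ring with residue field $\K$.
Every point of $\frF(A)$ that lifts $\calS^+(M)$ is congruent to $\calS^+(M')$ for some lift $M'$ of $M$ with rank at most $\rho$.
\end{prop}

\begin{proof}
Suppose that a form with upper blocks $Y$ and $N$ can be added without raising the upper-rank.
Then $Y$ vanishes on each $\calC_x^*\times\calC_x^*$, so $Y=0$ by Lemma \ref{sections}(c).
For general $Z$, the form with off-diagonal block $M(x)+tN$ has rank $\dim V+\rk(M(x)+tN)$.
Hence $\rk(M(x)+tN)\leq\rho$ for all $x$ and $t$, and so $N\in M(E)$. This proves maximality.

From now on, $t$ is a uniformizer of $A$. Write the lift as
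$$\begin{bmatrix}Y(x,Z)&M'(x)+N(Z)\\ \bigl(M'(x)+N(Z)\bigr)^T&Z\end{bmatrix}.$$
Assume that, for some $j\geq1$,
\begin{equation}\label{induction}
Y\equiv0,\quad N\equiv0,\quad\text{and $M'$ has rank at most $\rho$, all modulo }t^j.
\end{equation}
This holds for $j=1$. We shall obtain it for $j+1$ by congruences and substitutions that are trivial modulo $t^j$.
These converge, so the result will follow.

Fix $x\in\Omega$, with a lift to $A$. Take $Z$ whose residual restriction $Z_\calK$ to $\calK_x$ is non-degenerate.
In suitable bases of $V$ and $W$ we have $M'(x)+N(Z)=I_\rho\oplus t^j\nu$. The form then reads
$$\begin{bmatrix}Y_{11}&I_\rho&0&Y_{12}\\ I_\rho&Z_{11}&Z_{12}&0\\ 0&Z_{21}&Z_{22}&t^j\nu^T\\ Y_{21}&0&t^j\nu&Y_{22}\end{bmatrix},$$
where the third and fourth blocks of coordinates reduce to $\calK_x$ and to $\calC_x^*$.
The submatrix $J$ formed by the first three blocks is invertible, of size $2\rho+k$.
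The lower-right block of $J^{-1}$ reduces to $Z_\calK^{-1}$. The rank condition gives
\begin{equation}\label{schur}
Y_{22}=\begin{bmatrix}Y_{21}&0&t^j\nu\end{bmatrix}J^{-1}\begin{bmatrix}Y_{21}&0&t^j\nu\end{bmatrix}^T.
\end{equation}

\emph{Step 1: we may assume that $Y\equiv0$ modulo $t^{2j}$.}
Suppose that $t^i$ divides $Y$, with $j\leq i<2j$. By \eqref{schur}, the reduction of $t^{-i}Y(x,Z)$ vanishes on $\calC_x^*\times\calC_x^*$.
This holds for general $Z$, and hence for all $Z$.
By Lemma \ref{sections}(c), that reduction does not depend on $Z$, and it equals $M\Theta+(M\Theta)^T$ with $\Theta$ constant.
The congruence $(u,v)\mapsto(u,v-t^i\Theta u)$ keeps \eqref{induction} and makes $Y$ divisible by $t^{i+1}$. We repeat this until $i=2j$.

\emph{Step 2: the terms of order $2j$.}
Let $\bar Y$ and $\bar N$ be the reductions of $t^{-2j}Y$ and $t^{-j}N$.
Let $o_x$ be the obstruction of $M'$ for $A/t^{j+1}\to A/t^j$.
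For $u\in\calC_x^*$, consider the linear form $\nu_u=u\bigl(o_x+\bar N(Z)\bigr)$ on $\calK_x$. From \eqref{schur} we get
$$\det(Z_\calK)\,\bar Y(x,Z)(u,u)=\nu_u\,Z_\calK^{\mathrm{ad}}\,\nu_u^T,$$
where $Z_\calK^{\mathrm{ad}}$ is the adjugate. Both sides are polynomial in $Z$, so this holds for every $Z$.

If the radical of $Z_\calK$ is a line $\K v$, the adjugate is a non-zero multiple of $vv^T$. Hence $\nu_u(v)=0$. By density,
$$u\,o_xv+u\bar N(Z)v=0\qquad\text{whenever }v\in\calK_x\text{ and }Z(v,\calK_x)=0.$$
Taking $Z=0$ shows that $M'$ has rank at most $\rho$ modulo $t^{j+1}$.

By Lemma \ref{divisibility}(c), there is now a unique $\pi_x(u)\in\calK_x$ with $u\bar N(Z)v=Z(\pi_x(u),v)$ for all $Z$ and all $v\in\calK_x$.
As in Section \ref{alt}, $\pi$ comes from a constant map $W^*\to V$. This map sends each $\calC_x^*$ into $\calK_x$,
so it is zero by Lemma \ref{sections}(b).
By criticality, $\bar N=M\circ\tau$ for some $\tau$. The substitution $x\mapsto x-t^j\tau(Z)$ gives \eqref{induction} for $j+1$.
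\end{proof}

We can now prove statement (iii) of Theorem \ref{universality}(c). The union of the orbits is constructible,
so it suffices to show that it is stable under generization.
Every generization in $\frF$ is realized by a complete discrete valuation ring $A$ with algebraically closed residue field.
Suppose that the closed point lies in the union. After acting by $\frG$, we may assume that it is $\calS^+(M_\xi^{0,q})$.

By Proposition \ref{symprop}, the arc is congruent to some $\calS^+(M')$.
Apply Proposition \ref{border} to $M'$ modulo the successive powers of $t$.
In the limit, the range of $M'$ is equivalent to that of $M_{\xi'}^{0,q}$ for some $\xi'\in X(A)$.
So the generic point of the arc lies in the union. This completes the proof of Theorem \ref{universality}.

\section{The boundary of the orbit of the determinant}\label{det}

\subsection{The boundary form of a configuration}

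Here $\K=\C$. Let $M=M_\xi$ be as in Section \ref{core}, with $e=0$. Set
$$n=\dim W,\qquad q=n-\dim V,\qquad\text{so that }h=k+q.$$
Let $S$ range over a complement of $M(E)$ in $\Hom(V,W)$, and let $Z$ range over $\Hom(\C^q,W)$.
The kernel of $M(x)$ has dimension at least $k$. So we can define a form $\Pi=\Pi_\xi$ by
$$\det\begin{bmatrix}M(x)+tS&Z\end{bmatrix}=t^k\,\Pi(x,S,Z)+O(t^{k+1}).$$
For $t\neq0$, the matrix on the left is an invertible linear function of the $n^2$ variables.
Hence $\Pi$ lies in the closure of the orbit of $\det_n$.

We identify the space of pairs $y=(S,Z)$ with $\calY=\Hom(V\oplus\C^q,W)/M(E)$.
For $x\in\Omega$, such a pair induces a map between spaces of dimension $h$:
$$\Phi(x,y):F\oplus\C^q\to\calC_x,\qquad(f,z)\mapsto S\kappa(x)f+Zz.$$
The linear map $y\mapsto\Phi(x,y)$ is onto, and we call its kernel $L_x$.
By criticality and Lemma \ref{sections}(a), the $L_x$ have zero intersection.

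Reducing $M(x)$ to diagonal form shows two things:
\begin{itemize}
\item over $\Omega$, the form $\Pi$ equals $\det\Phi(x,y)$ times a non-vanishing function of $x$, in any local basis of $\calC$;
\item if $x\notin\Omega$, then $\Pi(x,y)=0$ for all $y$.
\end{itemize}
In particular, the orbit of $\Pi$ does not depend on the complement.

Let $C=H^0(\Omega,\calC)$. By Lemma \ref{sections}(a), this is the graded $R$-module generated by $W$ in degree $0$, with minimal presentation $M$.
The module of sections of the bundle $(\calY/L_x)_{x\in\Omega}$ is
\begin{equation}\label{module}
C(1)^k\oplus C^q.
\end{equation}

\begin{lemme}\label{endo}
Every endomorphism of $C$ of degree $0$ is scalar.
\end{lemme}

\begin{proof}
Such an endomorphism is given by constant maps with $\theta M(x)=M(x)\theta'$.
Then $\theta'\kappa(x)=\kappa(x)\gamma$ for some endomorphism $\gamma$ of $F$, which must preserve each $F_a=\Ker\kappa_a$.
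By (C3), $\gamma$ is scalar. The images of $\kappa$ span $V$ and those of $M$ span $W$, so $\theta'$ and $\theta$ are scalar too.
\end{proof}

\subsection{Recovering the space from the form}

\begin{prop}\label{recognition}
The form $\Pi$ belongs to $\partial_n$.
Let $\Pi'$ be the form of another weighted configuration, and let $g$ be a linear isomorphism with $\Pi'\circ g\in\C^*\Pi$. Then
$$g(x,y)=(\alpha x,\ \phi y+\psi x),$$
where $\alpha\Omega=\Omega'$, and where $\phi L_x=L'_{\alpha x}$ and $\psi x\in L'_{\alpha x}$ for all $x\in\Omega$.
Moreover, $M(x)$ and $M'(\alpha x)$ differ by constant changes of bases.
\end{prop}

\begin{proof}
Say that a point has \emph{type $j$} if the lowest-order term of $\Pi$ at that point is the determinant of a $j$ by $j$ matrix of independent linear forms.
Over $\Omega$, the map $\Phi$ is a submersion, so the type of $(x,y)$ is the corank of $\Phi(x,y)$.
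If $x\notin\Omega$, the lowest-order term vanishes on $\calY$, which has codimension $m$.
By Dieudonn\'e's bound, such a point cannot have type $j>m$.

Since $h>m$, the greatest type is $h$, and the set of points of that type is
$$\Sigma=\{(x,y):x\in\Omega,\ y\in L_x\}.$$
The origin has type $n>h$ for $\det_n$. So $\Pi$ is not in the orbit of $\det_n$, and $\Pi\in\partial_n$.
We also see that $h=h'$ and $g\Sigma=\Sigma'$.

Let $\Omega_0\subset\Omega$ be the set of vectors with a non-zero coordinate in $I_0$. Put $\Lambda_x=\C x\oplus L_x$.

\begin{claim}
Let $(x,y)\in\Sigma$ with $x\in\Omega_0$. Let $\Lambda$ be a linear subspace through $(x,y)$, with the same dimension as $\Lambda_x$,
such that $\Lambda\cap\Sigma$ is dense in $\Lambda$. Then $\Lambda=\Lambda_x$.
\end{claim}

Let $j$ be the dimension of the projection of $\Lambda$ to $E$.
For general $x_1$ in this projection, $\Lambda\cap\calY$ is a subspace of $L_{x_1}$ of codimension $j-1<h$.
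Suppose that $j\geq2$, and choose two non-proportional such vectors $x_1,x_2\in\Omega_0$.

The kernels $\calK_{x_1}$ and $\calK_{x_2}$ differ.
Indeed, if $\kappa(x_2)=\kappa(x_1)\gamma$, a component in $I_0$ shows that $\gamma$ is scalar, and then $x_2=\gamma x_1$.
The annihilator of $L_{x_i}$ is $\calC_{x_i}^*\otimes(\calK_{x_i}\oplus\C^q)$.
It follows that $L_{x_1}\cap L_{x_2}$ has codimension at least $h$ in $L_{x_1}$, a contradiction.
So $j=1$, which proves the claim.

\medskip
As $\Sigma$ is irreducible, $g$ maps a general $\Lambda_x$ to some $\Lambda'_{x'}$.
For a general pair $(x_1,x_2)$, it therefore maps $\Lambda_{x_1}\cap\Lambda_{x_2}=L_{x_1}\cap L_{x_2}$ into $\calY'$.
This intersection contains all the maps with values in
$$M(x_1)\kappa(x_2)F=M(x_2)\kappa(x_1)F.$$
These subspaces span $W$, because $M_a\kappa_bF=W_{ab}$. Hence $g\calY\subset\calY'$, and by symmetry equality holds.
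Thus $g$ has the stated shape, and the conditions on $\alpha$, $\phi$ and $\psi$ express that $g\Sigma=\Sigma'$.

Finally, $\phi$ induces an isomorphism between the graded modules \eqref{module}, once $E$ and $E'$ are identified by $\alpha$.
The modules $C$ and $C'$ are indecomposable by Lemma \ref{endo}, and both are generated in degree $0$.
By the Krull--Schmidt theorem they are isomorphic. So are their minimal presentations.
\end{proof}

\subsection{The dimension of the stabilizer}

\begin{prop}\label{stabilizer}
The stabilizer of the line $\C\Pi_\xi$ in $\GL_{n^2}(\C)$ has dimension at most $2n^2+\dim T_\xi X_\C$.
\end{prop}

\begin{proof}
Put $n_V=\dim V$, and let $\Aut\subset\GL(V)\times\GL(W)$ be the stabilizer of $M(E)$.
We bound in turn the contributions of $\alpha$, $\phi$ and $\psi$ in Proposition \ref{recognition}.

\emph{The map $\alpha$.} It lies in the image of $\Aut\to\GL(E)$. The kernel of this homomorphism contains a one-dimensional group of scalars.
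So the contribution is at most $\dim\Aut-1$.

\emph{The map $\phi$, when $\alpha=1$.} As $\psi x\in L_x$, the map $\phi$ preserves each $L_x$,
and it preserves the determinant on $\calY/L_x$ up to a scalar.
Let $\dot\phi$ be in the Lie algebra of the group of such maps.
By Frobenius's theorem \cite{Frobenius}, the linear preservers of the determinant are generated by equivalences and transposition.
So $\dot\phi$ acts on each $\calY/L_x$ by a map of the form $\Phi\mapsto a\Phi+\Phi b$.

It also induces an endomorphism of \eqref{module} of degree $0$, that is, an $h$ by $h$ matrix of endomorphisms of $C$.
The diagonal entries are scalar by Lemma \ref{endo}, so $a$ is scalar at each $x$.
Hence every entry is the multiplication by a regular function on $\Omega$, of degree $0$, $1$ or $-1$.
Such a function is constant, linear or zero, respectively. Therefore
$$\Phi(x,\dot\phi y)(f,z)=\Phi(x,y)\bigl(\gamma f,\ \varphi(x,f)+\beta z\bigr),$$
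where $\gamma$ and $\beta$ are endomorphisms of $F$ and $\C^q$, and $\varphi:E\times F\to\C^q$ is bilinear.
These data determine $\dot\phi$, because the $L_x$ have zero intersection.

Write $\dot\phi(S,Z)=(\dot S,\dot Z)$. By Lemma \ref{sections}(a),
$$\dot S\kappa(x)f-S\kappa(x)\gamma f-Z\varphi(x,f)\in\im M(x)\quad\text{for every }x\in E.$$
Take $x=e_a$ and $f\in F_a$. Then $S\kappa_a\gamma f+Z\varphi(e_a,f)\in\im M_a\neq W$ for all $S$ and $Z$.
So $\gamma F_a\subset F_a$ and $\varphi(e_a,F_a)=0$.
Thus $\gamma$ is scalar by (C3), and $\varphi$ factors through a map $V\to\C^q$.
The contribution is at most $1+q^2+qn_V$.

\emph{The map $\psi$, when $\alpha=1$ and $\phi=1$.} We have $\psi x\in L_x$ for all $x\in\Omega$.
By Lemma \ref{sections}(a), the $Z$-component of $\psi x$ is $M(x)$ times a constant map $\C^q\to V$. This gives $qn_V$ parameters.
The $S$-component is a tangent vector at $M(E)$ to the Fano scheme of spaces with upper-rank at most $\rho$ in $\Hom(V,W)$.
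By Proposition \ref{lifting}, this tangent space is spanned by the tangent space of the orbit and the image of $T_\xi X_\C$.
Its dimension is therefore at most $n_V^2+n^2-\dim\Aut+\dim T_\xi X_\C$.

The sum of these bounds is $n^2+(n_V+q)^2+\dim T_\xi X_\C$, and $n_V+q=n$.
\end{proof}

\subsection{Proofs of Theorems \ref{boundary} and \ref{counting}(b)}

Let $X$ be a weighted complete family, and let $B$ be a generically reduced irreducible component of $X_\C$.
Let $D(B)$ be the closure of the union of the orbits of the $\Pi_\xi$ for $\xi\in B$.
It is irreducible and contained in $\partial_n$.

For general $\xi\in B$ we have $\dim T_\xi X_\C=\dim B$.
By Proposition \ref{stabilizer}, the orbit of $\Pi_\xi$, which is a cone, has dimension at least $n^4-2n^2+1-\dim B$.
By Propositions \ref{recognition} and \ref{basic}(c), each orbit arises from only finitely many $\xi$. Hence
$$\dim D(B)\geq n^4-2n^2+1.$$
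By Frobenius's theorem, the orbit of $\det_n$ has dimension $n^4-2n^2+2$. So $D(B)$ is an irreducible component of $\partial_n$.

If $\dim B>0$, then $D(B)$ is not an orbit closure, since a dense orbit would contain $\Pi_\xi$ for general $\xi$.
If $D(B)=D(B')$, where $B'$ comes from the same or another family, then the two dense constructible unions of orbits share a dense open subset.
So a general weighted configuration of $B$ is isomorphic to one of $B'$.

For an incidence scheme with pairwise distinct weights, this forces $B=B'$, and the orbits of the $\Pi_\xi$ are pairwise distinct.
The construction commutes with the automorphisms of $\C$. This proves Theorem \ref{boundary}.

Finally, let $n$ be large. Since $47$ and $180$ are coprime, we can write $n=180k+47j$ with $0\leq j<180$.
To each $3$-connected $8$-regular graph on $k$ vertices, add $j$ new, pairwise disjoint edges.
By \eqref{size}, each new edge adds $31+8+8=47$ to $\dim W^0$. So the resulting graph $\Gamma$ has $\dim W^0=n$.

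A given $\Gamma$ arises from at most $k^{2j}$ regular graphs.
By \eqref{manygraphs}, we obtain at least $k^{(3-o(1))k}=n^{(1/60-o(1))n}$ pairwise non-isomorphic graphs $\Gamma$.
Each torus $X_\Gamma$ is smooth, irreducible and of positive dimension, and its configurations determine $\Gamma$.
So these graphs give pairwise distinct components of $\partial_n$, none of which is an orbit closure.
This proves Theorem \ref{counting}(b). \qed

\end{document}
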